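\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Di}{\mathbb D}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\done}{\hfill$\Box$\medskip}
\title{THE EXPECTED NUMBER OF LIMIT CYCLES\\ AND ROTATED VECTOR FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that in Brudnyi's model of a randomly perturbed linear center the expected number of limit cycles in a fixed disk is bounded by an absolute constant, whatever the degree and the size of the perturbation. For small perturbations we also obtain a distributional inequality with a Gaussian exponent. The main tool is an integral inequality for the closed trajectories of a family of rotated vector fields. It also shows that a random Kostlan field of degree $d$ has on average $O(d)$ limit cycles in the whole plane, which is the exact order.
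\end{abstract}

\section{Introduction.}

{\bf 1.1.} A planar polynomial vector field has finitely many limit cycles (\'Ecalle [E], Il'yashenko [I]). Hilbert's sixteenth problem calls for a bound in terms of the degree $d$, and Smale [S] asked for a polynomial one. A proof that some bound exists is presented in the recent preprint [O], while by [L2] the number of limit cycles can be of order $d^4$. We do not use these results. We study the number of limit cycles of a random field, a problem introduced by Brudnyi [B1].

In Brudnyi's model one takes the system
\begin{equation}\label{sys}
\dot x=-y+\sum_{k=1}^dF_k(x,y),\qquad \dot y=x+\sum_{k=1}^dG_k(x,y),
\end{equation}
where $F_k,G_k$ are real homogeneous polynomials of degree $k$. Let $v_k\in\R^{2k+2}$ be the vector of coefficients of $F_k$ and $G_k$ in the monomial basis. Put $v=(v_1,\dots,v_d)\in\R^s$, $s:=d(d+3)$. The point $v$ is uniformly distributed in the ellipsoid
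$$
E(a,N):=\Big\{v\in\R^s;\ \sum_{k=1}^d a^{2k-2}|v_k|^2\le N^2\Big\}.
$$
We write $\Pb$ and $\E$ for probability and expectation. The number of limit cycles of (\ref{sys}) contained in $D_K:=\{x^2+y^2\le K^2\}$ is denoted by $C(v,K)$.

The main theorem of [B1] says that for $N\le 1/(192\pi d^2)$
$$
\Pb\{C(v,a/2)\ge T\}\le c_1s\,e^{-c_2T/\log d},\qquad\text{so that}\quad \E\, C(v,a/2)\le c(\log d)^2 .
$$
The published version [B2] allows $N\le 1/(40\pi\sqrt d)$. In that range the two bounds were improved in [B3] to $c_1d^{c_3}e^{-c_2T}$ and $c\log d$; these are the best bounds known to us. Lundberg [L1, Sec.~1.2] conjectured that in the same range the expectation is bounded. As evidence he proved a limit law for independent coefficients whose size tends to zero. Infinitesimal perturbations are studied in [L1] and [KLN].

All these upper bounds need the field to be close to the center, so that a single return map accounts for every cycle. We prove the conjecture and, for the expectation, remove this hypothesis altogether.

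\medskip
\noindent{\bf Theorem A}\ \ {\em There are absolute positive constants $c,c_1,c_2$ such that the following holds for all $d\ge1$ and $a>0$.

{\rm (a)} For every $N>0$,
$$
\E\,C(v,a/2)\le c .
$$

{\rm (b)} If $N\le 1/50$, then for every $T\ge0$}
$$
\Pb\{C(v,a/2)\ge T\}\le c_1e^{-c_2T\min(T,d)} .
$$

The fields in (a) may have many singular points, separatrix loops and nests of cycles in $D_{a/2}$. Part (b) implies the distributional inequalities quoted above; we do not know whether it persists for large $N$. The next statement shows that the exponent $T^2$ in (b) cannot be improved.

\begin{Prop}\label{sharp}
There is an absolute constant $c$ with the following property. If $d\ge3$ and $N$ is small enough in terms of $d$, then $\Pb\{C(v,a/2)\ge T\}\ge e^{-cT^2}$ for all integers $1\le T\le(d-1)/2$.
\end{Prop}

{\bf 1.2.} Part (a) rests on a deterministic inequality. Identify $\R^2$ with $\Co$, and let $X:\Co\to\Co$ be a $C^\infty$ vector field. Put $\theta:=\arg X$. The gradient $\nabla\theta$ is well defined off the zeros of $X$, and $|\nabla\theta|\le\|DX\|/|X|$. Consider the rotated fields
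$$
X_\alpha:=e^{i\alpha}X .
$$
Let $\Gamma_\alpha$, $\alpha\in\R/\pi\Z$, be the set of closed trajectories (nonconstant periodic orbits) of $X_\alpha$. Let $U\subset\Co$ be the union of all these curves over all $\alpha$. We write $dl$ for arc length and $L(\gamma)$ for the length of $\gamma$.

Duff [D] showed that these curves are pairwise disjoint, and described how they sweep out annuli as $\alpha$ varies. His theory is a standard tool in the study of limit cycles (see, e.g., [GS]). Our observation is that it can be used to count them.

\medskip
\noindent{\bf Theorem B}\ \ {\em The set $U$ is open, and for almost every $\alpha$ all curves in $\Gamma_\alpha$ are hyperbolic limit cycles. Let $\phi\ge0$ be a $C^1$ function on $\Co$, and let $h\ge0$ be a Borel function on $U$ which is constant on each closed trajectory. Then}
$$
\int_0^\pi\sum_{\gamma\in\Gamma_\alpha}h(\gamma)\oint_\gamma\phi\,dl\ d\alpha\ \le\ \int_Uh\,\big(\phi|\nabla\theta|+|\nabla\phi|\big)\,dxdy .
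$$

\begin{Cor}\label{length}
For every polynomial field $X$ of degree $d$ and every $K>0$,
$$
\frac1\pi\int_0^\pi\sum_{\gamma\in\Gamma_\alpha,\ \gamma\subset D_K}L(\gamma)\,d\alpha\le\pi dK .
$$
\end{Cor}

\begin{Ex}
{\rm The constant $\pi$ on the right is sharp as $d\to\infty$. Take $d$ odd and the classical field $X=z(i+\lambda f(|z|^2))$, where $f$ is a real polynomial of degree $(d-1)/2$ whose roots are simple and slightly less than $K^2$. The circles on which $\lambda f(|z|^2)=\tan\alpha$ belong to $\Gamma_\alpha$. By Fatou's lemma, as $\lambda\to\infty$ their mean total length can be made arbitrarily close to $\pi(d-1)K$.}
\end{Ex}

Theorem B is proved in Section 2, and Theorem A in Section 3.

\medskip
{\bf 1.3.} The method also applies to global problems. A Kostlan (or Kostlan--Shub--Smale) field of degree $d$ is
\begin{equation}\label{kost}
X=\sum_{j+k\le d}\xi_{jk}\sqrt{\frac{d!}{j!\,k!\,(d-j-k)!}}\ x^jy^k ,
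\end{equation}
where the real and imaginary parts of the $\xi_{jk}$ are independent standard normals. Let ${\cal N}_d$ be the number of its limit cycles in the whole plane. Lundberg [L1, Sec.~1.1] proved that $\E\,{\cal N}_d\ge c_0d$ for large $d$, with an absolute $c_0>0$. He noted that the cycles which surround no other cycle number at most $d$ on average, and raised the problem of finding an upper bound for the total number.

\begin{Th}\label{kss}
There is an absolute constant $c$ such that $\E\,{\cal N}_d\le cd$ for all $d\ge1$.
\end{Th}

Thus $\E\,{\cal N}_d$ has exact order $d$, and for this ensemble Smale's question has a positive answer in the mean. Theorem \ref{kss} and Proposition \ref{sharp} are proved in Section 4.

Below, $c$ denotes positive absolute constants which may change from line to line, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. The open disk with center $p$ and radius $\rho$ is $\Di(p,\rho)$. We often use the fact that a closed trajectory surrounds a zero of the field.

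\section{Proof of Theorem B.}

We first recall, with proofs, what we need from Duff's theory. Let $\gamma\in\Gamma_\alpha$ and $\beta\not\equiv\alpha \pmod\pi$. Then $X_\beta$ is transversal to $\gamma$ and points to the same side of it everywhere, so no closed trajectory of $X_\beta$ meets $\gamma$. Hence each $z\in U$ lies on exactly one closed trajectory $\gamma_z$. The relation $\gamma_z\in\Gamma_{A(z)}$ defines a function $A:U\to\R/\pi\Z$.

Let $z(l,t)$ be a smooth family of trajectories of the fields $X_{\alpha(t)}$, parametrized by arc length:
$$
\partial_lz=\tau:=e^{i(\theta(z)+\alpha(t))}.
$$
Put $\nu:=i\tau$ and write $\partial_tz=b\tau+u\nu$ with real $b,u$. We compute the normal component of $\partial_l\partial_tz$ in two ways. This gives
$\partial_lu+b\,\partial_\tau\theta=b\,\partial_\tau\theta+u\,\partial_\nu\theta+\alpha'(t)$, that is,
\begin{equation}\label{var}
\partial_lu=u\,\partial_\nu\theta+\alpha'(t).
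\end{equation}

Fix a closed trajectory and a short transversal to it with coordinate $t$. Let $\Pi(t,\alpha)$ be the return map of $X_\alpha$. The solution of (\ref{var}) with $u|_{l=0}=0$ and $\alpha'=1$ is positive for $l>0$. Therefore $\partial_\alpha\Pi\ne0$, and the equation $\Pi(t,\alpha)=t$ locally defines a smooth function $\alpha(t)$. We obtain a family $z(l,t)$ of closed trajectories, where $z(0,t)$ is the point $t$ of the transversal.

For this family $u$ is periodic in $l$ and $u|_{l=0}\neq0$. We claim that $u$ has no zeros. If $\alpha'(t)=0$, this follows from the linearity of (\ref{var}). If $\alpha'(t)\ne0$, then $\partial_lu$ has the same strict sign at all zeros of $u$, and a periodic function with this property has none.

So $(l,t)\mapsto z(l,t)$ is a local diffeomorphism. It follows that $U$ is open, $L(\gamma_z)$ is continuous, $A$ is smooth, and
$$
|\nabla A|=|\alpha'(t)|/|u| .
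$$

By Sard's theorem almost every $\alpha$ is a regular value of $A$. Take such an $\alpha$ and $\gamma\in\Gamma_\alpha$. Then $\alpha'(t)\ne0$, and $\gamma$ is hyperbolic because $\partial_t\Pi-1=-\alpha'\partial_\alpha\Pi\neq0$. The function $w:=u/\alpha'(t)$ on $\gamma$ satisfies
$$
1=\partial_lw-w\,\partial_\nu\theta,\qquad |w|=1/|\nabla A| .
$$
Multiply the first identity by $\phi$ and integrate by parts along $\gamma$:
$$
\oint_\gamma\phi\,dl=-\oint_\gamma(\partial_\tau\phi+\phi\,\partial_\nu\theta)\,w\,dl
\le\oint_\gamma\frac{|\nabla\phi|+\phi|\nabla\theta|}{|\nabla A|}\,dl .
$$
Now multiply by $h(\gamma)$ and sum over $\gamma\in\Gamma_\alpha$. These curves are exactly the components of $A^{-1}(\alpha)$. Integration in $\alpha$ and the coarea formula for $A$ complete the proof.\done

\noindent{\bf Proof of Corollary \ref{length}.} On a straight line $X$ is a complex polynomial of degree at most $d$ in one real variable. Each linear factor contributes at most $\pi$ to the variation of $\theta$ off the zeros. Hence $\int_{D_K}|\partial_e\theta|\,dxdy\le2K\pi d$ for every unit vector $e$. The mean of $|\partial_e\theta|$ over $e$ equals $\frac2\pi|\nabla\theta|$, so
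\begin{equation}\label{crof}
\int_{D_K}|\nabla\theta|\,dxdy\le\pi^2dK .
\end{equation}
Apply Theorem B with $\phi=1$ and with $h$ the indicator of $\{z;\ \gamma_z\subset D_K\}$.\done

\begin{Rem}\label{meas}
{\rm Consider the space of polynomial fields of degree at most $d$, with or without constant term. The fields having a nonhyperbolic closed trajectory form a $\sigma$-compact set, being the projection of a locally closed set of triples (field, point, period). By Theorem B this set meets every circle $\{X_\alpha\}$ in a null set, so it has Lebesgue measure zero. Hyperbolic cycles form countably many continuous families over open sets of fields. Thus $C(v,K)$ and ${\cal N}_d$ are measurable, and almost surely they count all closed trajectories in the region in question. In particular, it does not matter how centers are counted.}
\end{Rem}

For a family $\F\subset\bigcup_\alpha\Gamma_\alpha$ whose union $U_\F$ is a Borel set, put
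$$
I(\F):=\int_0^\pi\#(\F\cap\Gamma_\alpha)\,d\alpha .
$$
Theorem B with $\phi=1$ and $h={\bf 1}_{U_\F}/L$ gives
\begin{equation}\label{count}
I(\F)\le\int_{U_\F}\frac{|\nabla\theta(z)|}{L(\gamma_z)}\,dxdy .
\end{equation}
This integral can diverge logarithmically when the cycles shrink to a point or escape to infinity. In these two situations we compare a cycle with a dilated copy of another one. Write $r=|z|$.

\begin{Prop}\label{dil}
Suppose that $X$ has no zeros in a domain $\Omega$. Let $\F$ consist of the closed trajectories which lie in $\Omega$ and surround the origin.

{\rm (a)} If $\Omega=\{0<r<\rho\}$ and $|\partial_r\theta|\le K$ in $\Omega$, then $I(\F)\le K\rho$.

{\rm (b)} If $\Omega=\{r>\rho\}$ and $|\partial_r\theta|\le K/r^2$ in $\Omega$, then $I(\F)\le K/\rho$.
\end{Prop}
{\bf Proof.} Let $r_-(\gamma)$ and $r_+(\gamma)$ be the minimum and the maximum of $r$ on $\gamma$. Two different curves of $\F$ are nested; let $\gamma_1$ lie inside $\gamma_2$. Take the least $\lambda>1$ for which $\lambda\gamma_1$ meets $\gamma_2$, say at $\lambda z$ with $z\in\gamma_1$. Then $\lambda r_\pm(\gamma_1)\le r_\pm(\gamma_2)$. Moreover, $\lambda\gamma_1$ and $\gamma_2$ are tangent at $\lambda z$, so
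$$
\theta(z)+A(\gamma_1)\equiv\theta(\lambda z)+A(\gamma_2)\pmod\pi .
$$
The segment $[z,\lambda z]$ lies in $\Omega$. Hence the distance between $A(\gamma_1)$ and $A(\gamma_2)$ in $\R/\pi\Z$ is at most
$$
\begin{array}{ll}
K(\lambda-1)|z|\le K\big(r_+(\gamma_2)-r_+(\gamma_1)\big)&\text{in case (a)},\\[3pt]
K(1-1/\lambda)/|z|\le K\big(1/r_-(\gamma_1)-1/r_-(\gamma_2)\big)&\text{in case (b)}.
\end{array}
$$
So $\F$ is parametrized injectively by $r_+\in(0,\rho)$, respectively by $1/r_-\in(0,1/\rho)$, and $A$ is a $K$-Lipschitz function of the parameter. Extend it to a $K$-Lipschitz map of the whole interval into $\R/\pi\Z$. The integral of the number of preimages of this map equals its total variation, which gives both bounds.\done

Let $\sigma(z)$ denote the least singular value of $DX(z)$.

\begin{Lm}\label{small}
Let $X(p)=0$ and $\sigma(p)>0$. Suppose that $\|D^2X\|\le M$ on $\Di(p,\rho)$ and $M\rho\le\sigma(p)$. Then $p$ is the only zero in $\Di(p,\rho)$, and the family $\F$ of closed trajectories contained in $\Di(p,\rho)$ satisfies $I(\F)\le M\rho/\sigma(p)\le1$.
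\end{Lm}
{\bf Proof.} Take $p=0$. For $0<r<\rho$ Taylor's formula gives $|X|\ge\sigma(0)r/2$ and $|r\partial_rX-X|\le Mr^2/2$. In particular, all curves of $\F$ surround the origin. Since $r\partial_r\theta={\rm Im}\,[(r\partial_rX-X)/X]$, we have $|\partial_r\theta|\le M/\sigma(0)$. Apply Proposition \ref{dil}(a).\done

\section{Proof of Theorem A.}

A dilation of the plane reduces the theorem to $a=1$, so $v$ is uniform in the ball of radius $N$. System (\ref{sys}) is the field
$$
X=iz+Y,\qquad Y=\sum_{k=1}^dY_k,\qquad Y_k:=F_k+iG_k .
$$
By the Cauchy--Schwarz inequality $|Y_k(e)|\le|v_k|$ for $|e|=1$. If $\tilde v$ is uniform on the sphere, or in the ball, of radius $\sqrt s$ in $\R^s$, then each of its coordinates has $L^q$ norm at most $c\sqrt q$. Therefore
\begin{equation}\label{mom}
\big\|\,|\tilde v_k|\,\big\|_q\le ck\sqrt q\qquad(q\ge1).
\end{equation}

\noindent{\bf Proof of (a).} Linear fields have no limit cycles, so let $d\ge2$; then $s\ge10$. Write $I(X)$ for $I(\F)$, where $\F$ is the family of all closed trajectories in $D_{1/2}$. We first bound $I(X)$ for an individual field, then estimate a moment of it, and finally pass from $I(X)$ to $C(v,1/2)$.

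\begin{Lm}\label{det}
Let $M\ge1$, and let $4\|DX\|\le M$ and $\|D^2X\|\le M$ on $D_{3/4}$. Put $\psi:=\max(|X|,|\det DX|)$. Then
$$
I(X)\le cM^4\int_{D_{3/4}}\frac{dxdy}{|X|\,\psi}.
$$
\end{Lm}
(Nazarov and Sodin [NS] count nodal components by integrals of a similar kind.)

\medskip
\noindent{\bf Proof.} For a zero $p\in D_{1/2}$ put $\rho_p:=\sigma(p)/M\le1/4$. Let $z\in D_{3/4}$ and $t:=\max(|z-p|,\rho_p)$. Then $|X(z)|\le Mt$ and $\sigma(z)\le2Mt$. Since $|\det DX|=\|DX\|\sigma$, we get
\begin{equation}\label{psi}
\psi(z)\le M^2\max(|z-p|,\rho_p).
\end{equation}

By Lemma \ref{small}, the trajectories contained in $\Di(p,\rho_p)$ contribute at most $1$ to $I(X)$, and the disks $\Di(p,\rho_p/2)$ are disjoint. If $\rho_p>0$, then by (\ref{psi}) the integral of $M^4\psi^{-2}$ over $\Di(p,\rho_p/2)$ is at least $\pi/4$. So all these trajectories together contribute at most $cM^4\int_{D_{3/4}}\psi^{-2}$, and $\psi^{-2}\le(|X|\psi)^{-1}$.

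Any other closed trajectory $\gamma\subset D_{1/2}$ surrounds a zero $p$ and is not contained in $\Di(p,\rho_p)$. For $z\in\gamma$ we then have
$$
L(\gamma)\ge\max(|z-p|,\rho_p)\ge\psi(z)/M^2 .
$$
For these trajectories use (\ref{count}) and $|\nabla\theta|\le M/|X|$.\done

\begin{Prop}\label{sphere}
Let $\e>0$ and let $v$ be uniform on the sphere of radius $\e\sqrt s$. Then $\|I(X)\|_{21/20}\le c\min(1,\e)$.
\end{Prop}
{\bf Proof.} Put $\tilde v=v/\e$, $\tilde Y=Y/\e$ and $\tilde X=X/\e$, so that $I(\tilde X)=I(X)$. Let $\psi$ be the function of Lemma \ref{det} for $\tilde X$. Fix $z=re$ with $|e|=1$ and $0<r\le3/4$. We claim that for all $t>0$
\begin{equation}\label{ball}
\Pb\{|\tilde X(z)|\le t\}\le ct^2r^{-2},\qquad \Pb\{\psi(z)\le t\}\le ct^{5/2}r^{-2}.
\end{equation}

Both events depend only on the orthogonal projection of $\tilde v$ to a six-dimensional subspace. This projection has density
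$$
\frac{\Gamma(s/2)}{\Gamma(s/2-3)(\pi s)^3}\Big(1-\frac{|y|^2}s\Big)_+^{(s-8)/2}\le(2\pi)^{-3}e^{-|y|^2/10}.
$$
So it suffices to prove (\ref{ball}) when the coordinates of $\tilde v$ are independent centered normals of variance $5$. Set
$$
\xi:=\tilde X(z)/r,\qquad \omega:=D\tilde X(z)e-\xi,\qquad\zeta:=D\tilde X(z)(ie).
$$
Then $\det D\tilde X(z)=\det(\xi+\omega,\zeta)$. The vector $\omega=\sum_{k\ge2}(k-1)r^{k-1}\tilde Y_k(e)$ is an isotropic Gaussian in the plane. The term $k=2$ shows that its density is at most $c/r^2$.

Condition on $\tilde v_2,\dots,\tilde v_d$, which fixes $\omega$. Then $\xi$ and $\zeta$ are translates of $\tilde Y_1(e)$ and $\tilde Y_1(ie)$, which are independent isotropic Gaussians with variance $5$ in each coordinate. This gives the first inequality in (\ref{ball}). Integrating first in $\zeta$ and then in $\xi$, we also get
$$
\Pb\{\psi(z)\le t\}\le ct\ \E\int_{|\xi|\le t/r}\frac{d\xi}{|\xi+\omega|},
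$$
where $d\xi$ is area. The integral is at most $2\pi t/r$ for every $\omega$. Its expectation is also at most $c(t/r)^2/r$, because $\E|\xi+\omega|^{-1}\le c/r$ for fixed $\xi$. The geometric mean of these two bounds is $ct^{3/2}r^{-2}$. This proves (\ref{ball}).

By (\ref{mom}), the variable
$$
M_0:=1+\max_{D_{3/4}}\big(\|D\tilde Y\|+\|D^2\tilde Y\|\big)\le1+c\sum_kk^3(3/4)^k|\tilde v_k|
$$
satisfies $\|M_0\|_q\le c(q)$ for every $q$. By (\ref{ball}),
$$
\|1/\tilde X(z)\|_q\le c(q)r^{-1}\quad(q<2),\qquad \|1/\psi(z)\|_q\le c(q)r^{-4/5}\quad(q<5/2).
$$
Apply Lemma \ref{det} to $\tilde X$ with $M=4(M_0+1/\e)$. Since $\frac12+\frac25<\frac{10}{11}$, the inequalities of Minkowski and H\"older yield
\begin{equation}\label{crude}
\|I(X)\|_{11/10}\le c(1+1/\e)^4\int_{D_{3/4}}r^{-9/5}dxdy\le c(1+1/\e)^4 .
\end{equation}
This proves the proposition for $\e\ge1$.

Let $\e<1$. On the event $\{\e M_0\le1/2\}$ the field $X$ has $\sigma(0)\ge1/2$, and $\|D^2X\|\le\e M_0$ on $D_{3/4}$. Lemma \ref{small} with $p=0$, $\rho=3/4$ gives $I(X)\le2\e M_0$ there. The complementary event has probability at most $c(q)\e^q$ for every $q$. By (\ref{crude}) and H\"older's inequality, its contribution to $\|I(X)\|_{21/20}$ is at most $c\e$.\done

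The ball ${\cal B}:=\{X;\ \|X-iz\|\le N\}$, where $\|\cdot\|$ now denotes the Euclidean norm of the coefficients, is not invariant under $X\mapsto X_\alpha$. We therefore average only over the arc
$$
J(X):=\{\alpha\in\R/2\pi\Z;\ X_\alpha\in{\cal B}\}.
$$
Write $C(X)$ for $C(v,1/2)$. The maps $X\mapsto X_\alpha$ are isometries of the coefficient space, and they preserve the length $|J(X)|$. Hence, by Fubini's theorem,
\begin{equation}\label{avg}
\int_{\cal B}C(X)\,dX=\int_{\cal B}\frac1{|J(X)|}\int_{J(X)}C(X_\alpha)\,d\alpha\,dX\le\int_{\cal B}\frac{2I(X)}{|J(X)|}\,dX .
\end{equation}

Let $\lambda z+\lambda'\bar z$ be the linear part of $X$; note that $|\lambda|\le1+|v_1|$. The field $X-\lambda z$ is orthogonal to $\Co z$, and $\|z\|^2=2$. So for some $\alpha_0$
$$
\|X_\alpha-iz\|^2=\|X-\lambda z\|^2+2|e^{i\alpha}\lambda-i|^2=m+8|\lambda|\sin^2\frac{\alpha-\alpha_0}2 .
$$
The minimum $m$ is at most the value $|v|^2$ taken at $\alpha=0$. Thus $J(X)$ contains all $\alpha$ with $2|\lambda|(\alpha-\alpha_0)^2\le N^2-|v|^2$, and
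$$
\frac1{|J(X)|}\le1+\frac{|\lambda|^{1/2}}{\sqrt{N^2-|v|^2}} .
$$

Condition on $|v|=Nt$, $0<t<1$, and put $\e=Nt/\sqrt s$. By (\ref{mom}), Proposition \ref{sphere} and H\"older's inequality, the conditional expectation of $|\lambda|^{1/2}I(X)$ is at most $c(1+\e)^{1/2}\min(1,\e)\le c\e$. That of $I(X)$ is at most $c$. Since $t$ has density $st^{s-1}$, inequality (\ref{avg}) gives
$$
\E\,C(v,1/2)\le c+c\int_0^1\frac{st^{s-1}\,dt}{\sqrt{s(1-t)}}=c+c\sqrt s\ \frac{\Gamma(s)\Gamma(1/2)}{\Gamma(s+1/2)} .
$$
The right-hand side is bounded in $s$. Part (a) is proved.\done

\noindent{\bf Proof of (b).} As in [B1]--[B3], we use the holomorphic extension of the return map. Many zeros force many of its Taylor coefficients to be small, an idea familiar from overcrowding estimates for Gaussian analytic functions [K]. In place of independence we use the classical triangular structure of these coefficients.

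Put $\e:=N/\sqrt s$ and
$$
\mu:=\sum_{k=1}^d(3/4)^{k-1}|v_k|\le\frac{4N}{\sqrt7}<\frac1{33}.
$$
By (\ref{mom}) we have $\|\mu\|_q\le c\e\sqrt q$ for all $q\ge1$. Hence
\begin{equation}\label{mu}
\Pb\{\mu>T\e\}\le2e^{-cT^2}.
\end{equation}

Define real functions $f_k,g_k$ by $f_k+ig_k=e^{-i\varphi}Y_k(e^{i\varphi})$. In polar coordinates the trajectories satisfy
\begin{equation}\label{polar}
\frac{dr}{d\varphi}=\frac{\sum_kf_k(\varphi)r^k}{1+\sum_kg_k(\varphi)r^{k-1}}=:\sum_{k\ge1}h_k(\varphi)r^k .
\end{equation}
For complex $|r|\le3/4$ the right-hand side is holomorphic in $r$, and its modulus is at most $|r|\mu/(1-\mu)\le|r|/32$. Since $e^{\pi/16}<5/4$, the solution with $r(0)=w$, $|w|<3/5$, stays in $\{|r|<3/4\}$ for $0\le\varphi\le2\pi$. Thus
$$
\Delta(w):=r(2\pi)-w=\sum_{k\ge1}\Delta_kw^k
$$
is holomorphic for $|w|<3/5$, and $|\Delta|\le5\mu$ there.

In $D_{1/2}$ the origin is the only zero of $X$, and $\dot\varphi>0$. So different limit cycles in $D_{1/2}$ give different zeros of $\Delta$ in $(0,1/2]$. The Blaschke factor of such a zero, for the disk $|w|<3/5$, has modulus at most $60/61$ on $|w|\le1/2$. The maximum principle and Cauchy's estimates now show that on the event $\{C(v,1/2)\ge T,\ \mu\le T\e\}$
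\begin{equation}\label{box}
|\Delta_k|\le5T\e\,(60/61)^T\,2^k\qquad(k\ge1).
\end{equation}

Let $1\le n\le(d+1)/2$. In the coefficient space consider the orthonormal fields
$$
e_m:=b_mz|z|^{2m},\qquad b_m:=\Big(2\binom{2m}m\Big)^{-1/2}\ge2^{-m-1}\qquad(0\le m<n).
$$
Write $v=\sum t_me_m+v'$ with $v'$ orthogonal to all $e_m$. Increasing $t_m$ by $t$ adds the constant $b_mt$ to $f_{2m+1}$, and changes no other $f_k$ and no $g_k$.

Substitute $r=\sum r_k(\varphi)w^k$ into (\ref{polar}). We get $r_1=\exp\int_0^\varphi h_1\ge4/5$ and, for $k\ge2$,
$$
r_k'=h_1r_k+h_kr_1^k+(\text{a polynomial in }h_j,r_j,\ j<k),\qquad r_k(0)=0 .
$$
Also $h_k-f_k/(1+g_1)$ involves only the $g_j$ and the $f_j$ with $j<k$. It follows that $\Delta_{2m+1}$ does not depend on $t_j$ for $j>m$, and that
$$
\frac{\partial\Delta_{2m+1}}{\partial t_m}=b_m\,r_1(2\pi)\int_0^{2\pi}\frac{r_1^{2m}}{1+g_1}\,d\varphi\ge4^{-m}.
$$
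For $m=0$ this formula comes from $\Delta_1=r_1(2\pi)-1$.

Fix $v'$. The corresponding section of the ball is convex, so the triangular map $(t_0,\dots,t_{n-1})\mapsto(\Delta_1,\Delta_3,\dots,\Delta_{2n-1})$ is injective on it. Its Jacobian is at least $2^{-n^2}$. Hence the part of the section where (\ref{box}) holds has volume at most $(10T\e(60/61)^T4^n)^n$.

The volume $\kappa_j$ of the unit ball of $\R^j$ satisfies
\begin{equation}\label{vol}
\sqrt{j/(2\pi)}\le\kappa_{j-1}/\kappa_j\le\sqrt j .
\end{equation}
So $\kappa_{s-n}N^{s-n}/(\kappa_sN^s)\le\e^{-n}$, and integration over $v'$ gives
$$
\Pb\{C(v,1/2)\ge T,\ \mu\le T\e\}\le\big(10T(60/61)^T4^n\big)^n .
$$
Take $n=\min(\lfloor(d+1)/2\rfloor,\lfloor T/200\rfloor)$. If $T$ exceeds an absolute constant, then $n\ge\min(T,d)/400$ and $10T(60/61)^T4^n\le e^{-T/200}$. Together with (\ref{mu}) this proves (b) for such $T$. The remaining $T$ are covered by enlarging $c_1$.\done

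\section{Proofs.}

{\bf Proof of Theorem \ref{kss}.} The fields $X$ and $X_\alpha$ have the same distribution. Hence $\pi\,\E\,{\cal N}_d=\E\,I(\F)$, where $\F$ is the family of all closed trajectories. Put $R=R(z):=(1+|z|^2)^{1/2}$ and $W:=R^{-d}X$. The field $W$ has the same zeros, trajectories and argument $\theta$ as $X$. In this proof $\sigma(z)$ is the least singular value of $DW(z)$.

\medskip
{\em Gaussian estimates.} The two components of $W$ are independent, with covariance $\langle n(z),n(z')\rangle^d$, where $n(z):=(x,y,1)/R$. Differentiating the covariance, we see that $W(z)$ is a standard Gaussian vector independent of $DW(z)$. Moreover, in the orthonormal frame of radial and angular directions,
\begin{equation}\label{DW}
DW(z)=G\cdot{\rm diag}\big(\sqrt d/R^2,\ \sqrt d/R\big),
\end{equation}
where $G$ is a $2\times2$ matrix of independent standard normals. Recall that $\E|\det G|=1$, and that the least singular value of $G$ is at most $t$ with probability at most $ct$. The Kac--Rice formula [AW, Ch.~6] gives, for a Borel set $S$,
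\begin{equation}\label{KR}
\E\,\#\{p\in S;\ W(p)=0\}=\frac1{2\pi}\int_S\E|\det DW|\,dxdy=\frac d{2\pi}\int_SR^{-3}dxdy .
\end{equation}
For $S=\Co$ this equals $d$.

Put $\ell:=R/(4\sqrt d)$ and $M(z):=\sup_{\Di(z,\ell)}\|D^2W\|$. We claim that for every $q$
\begin{equation}\label{M}
\|M(z)\|_q\le c(q)\,d/R^2 .
\end{equation}
Indeed, the covariance is $(1-g)^d$ with $g=|n(z)-n(z')|^2/2$. On the diagonal, $g$ and its first derivatives vanish, and its derivatives of order $j$ are at most $c(j)R^{-j}$ in modulus. By the chain rule the derivatives of $(1-g)^d$ of order $2k$ are at most $c(k)d^kR^{-2k}$ there. So the derivatives of $W$ of order $k$ are Gaussians with standard deviation at most $c(k)\ell^{-k}$. Sobolev's inequality on $\Di(z,\ell)$, which involves $k=2,3,4$, gives (\ref{M}).

\medskip
{\em Small cycles.} For a zero $p$, let $\rho_p$ be the largest $\rho\ge0$ such that $\rho\sup_{\Di(p,\rho)}\|D^2W\|\le\sigma(p)$. Let $\F_1$ consist of the closed trajectories contained in one of the disks $\Di(p,\rho_p)$. By Lemma \ref{small} and (\ref{KR}), $\E\,I(\F_1)\le d$.

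\medskip
{\em Cycles of intermediate size.} Let $\F_2$ consist of the $\gamma\notin\F_1$ with $L(\gamma)\le\frac12\min_\gamma R$. Take $z\in\gamma\in\F_2$, put $L=L(\gamma)$, and let $p$ be a zero inside $\gamma$. All points of $\gamma$ are within $L/2$ of $p$. So the distance $\delta(z)$ from $z$ to the zero set satisfies $\delta(z)\le L/2\le R/4$.

Since $\gamma\notin\F_1$, we also have $\rho_p\le L/2$. If $L\le\ell$, this implies $\sigma(p)\le M(z)L/2$, and hence $\sigma(z)\le M(z)L$. In all cases, therefore,
$$
\frac1L\le\frac1\ell+\frac{M}{\sigma}\le\frac{\|DW\|/\ell+M}{\sigma}
$$
at the point $z$. We use this bound with exponent $1/5$, and $1/L\le1/\delta$ with exponent $4/5$. Then (\ref{count}) gives $I(\F_2)\le\int_\Co\Phi_1\Phi_2\Phi_3\,dxdy$, where
$$
\Phi_1:=\delta^{-4/5}{\bf 1}_{\{\delta\le R/4\}},\quad \Phi_2:=|W|^{-1}\sigma^{-1/5},\quad \Phi_3:=\|DW\|\big(\|DW\|/\ell+M\big)^{1/5}.
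$$
By (\ref{KR}), $\Pb\{\delta(z)\le t\}\le cdR^{-3}t^2$ for $t\le R/4$. From this, (\ref{DW}), (\ref{M}) and the independence of $W(z)$ and $DW(z)$ we obtain
$$
\begin{array}{ll}
\|\Phi_1\|_q\le c(q)\,(d/R^3)^{2/5}&(q<5/2),\\[3pt]
\|\Phi_2\|_q\le c(q)\,(R^2/\sqrt d)^{1/5}&(q<2),\\[3pt]
\|\Phi_3\|_q\le c(q)\,(\sqrt d/R)^{7/5}&(q<\infty).
\end{array}
$$
Since $\frac25+\frac12<1$, H\"older's inequality yields
$$
\E\,I(\F_2)\le cd\int_\Co R^{-11/5}dxdy\le cd .
$$

{\em Cycles near infinity.} Let $|\xi|$ be the Euclidean norm of the vector $(\xi_{jk})$ in (\ref{kost}), so that $\E|\xi|^2\le6d^2$. With $t=1/r$ write
$$
r^{-d}X(re^{i\varphi})=H(\varphi,t)=\sum_{k=0}^dH_k(\varphi)t^k .
$$
The Cauchy--Schwarz inequality gives $|H_k|\le\binom dk^{1/2}|\xi|$. Hence $|\partial_tH|\le6d|\xi|$ for $0\le t\le1/d$. Put
$$
m:=\min_\varphi|H_0|,\qquad R_*:=12d|\xi|/m\ge12d .
$$
For $r>R_*$ we have $|H|\ge m/2$, and so $X\ne0$ and $|\partial_r\theta|\le R_*/r^2$. Let $\F_3$ consist of the closed trajectories in $\{r>R_*\}$. Each of them surrounds a zero, hence the whole disk $D_{R_*}$. By Proposition \ref{dil}(b), $I(\F_3)\le1$.

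We also need the estimate
\begin{equation}\label{tail}
\Pb\{R_*\ge\rho\}\le cd^{3/2}\rho^{-1/4}\qquad(\rho>0).
\end{equation}
Put $Q:=\int_0^{2\pi}|H_0|^{-3/2}d\varphi$. Each $H_0(\varphi)$ is a standard Gaussian vector in the plane, so $\E\,Q\le c$. By Bernstein's inequality $|H_0'|\le d|\xi|$. Suppose that $m\le\eta|\xi|$ with $0<\eta\le1$. Then $|H_0|\le2\eta|\xi|$ on an arc of length $\eta/d$, and so $Q|\xi|^{3/2}\ge cd^{-1}\eta^{-1/2}$. On the other hand, $\E\,(Q|\xi|^{3/2})^{1/2}\le cd^{3/4}$ by the Cauchy--Schwarz inequality. Markov's inequality gives $\Pb\{m\le\eta|\xi|\}\le cd^{5/4}\eta^{1/4}$. Taking $\eta=12d/\rho$ proves (\ref{tail}) for $\rho\ge12d$. For smaller $\rho$ it is trivial.

\medskip
{\em The remaining cycles.} Let $\F_4:=\F\setminus(\F_1\cup\F_2\cup\F_3)$. Divide it into the families $\F_{4,j}$, $j\ge0$, defined by $2^j\le\min_\gamma R<2^{j+1}$. A curve of $\F_4$ meets $D_{R_*}$, so $\F_{4,j}$ is empty unless $R_*\ge2^{j-1}$.

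A curve of $\F_{4,j}$ meets $D_{2^{j+1}}$ and is longer than $2^{j-1}$. It therefore has an arc of length $2^{j-1}$ in $D_{3\cdot2^j}$. Choose $0\le\phi\le1$ equal to $1$ on this disk, supported in $D_{2^{j+2}}$, with $|\nabla\phi|\le2^{1-j}$. By Theorem B,
$$
I(\F_{4,j})\le S_j:=2^{1-j}\int_{D_{2^{j+2}}}\big(|\nabla\theta|+2^{1-j}\big)\,dxdy .
$$
Since $\E|\nabla\theta|\le\E(\|DW\|/|W|)\le c\sqrt d/R$, we have $\E\,S_j\le c\sqrt d$. By (\ref{crof}) we always have $S_j\le cd$. Together with (\ref{tail}) this gives
$$
\E\,I(\F_4)\le c\sum_{j\ge0}\min\big(\sqrt d,\ d^{5/2}2^{-j/4}\big)\le c\sqrt d\,\log(2d).
$$
Adding the four estimates we obtain $\E\,I(\F)\le cd$.\done

\noindent{\bf Proof of Proposition \ref{sharp}.} We keep the notation of the proof of Theorem A(b). Write $v=\e\tilde v$, where $\tilde v$ is uniform in the ball of radius $\sqrt s$. For even $k$ the function $f_k$ has mean zero. So for fixed $d$ and $\e\to0$, equation (\ref{polar}) gives
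$$
\Delta(w)=\e w\,\Psi(w^2)+O(\e^2),\qquad \Psi(x):=\sum_{2m+1\le d}\beta_my_mx^m ,
$$
uniformly in $\tilde v$ and $w\in[0,1/2]$. Here $\beta_my_m=\e^{-1}\int_0^{2\pi}f_{2m+1}d\varphi$ is a linear functional of $\tilde v_{2m+1}$ with norm $\beta_m$. Thus the $y_m$ are orthonormal coordinates of $\tilde v$. We have $\beta_m\le2\pi$, and testing on $e_m$ shows that $\beta_m\ge2^{-m}$.

Let
$$
\Lambda(x):=8^{-T}\prod_{j=1}^T\Big(x-\frac j{4T+4}\Big)=\sum_m\beta_my_m^*x^m .
$$
Then $\sum|y_m^*|\le8^{-T}2^T2^T\le1/2$. At the points $x_j:=(2j+1)/(8T+8)\in(0,1/4)$, $0\le j\le T$, the signs of $\Lambda$ alternate, and
$$
|\Lambda(x_j)|\ge\frac{j!\,(T-j)!}{8^T(8T+8)^T}\ge800^{-T}.
$$

Put $n:=\min(10T,\lfloor(d+1)/2\rfloor)$, so that $T<n\le s/2$. By (\ref{vol}), the density of $(y_0,\dots,y_{n-1})$ is at least $c^n$ on the unit ball of $\R^n$. Hence the event
$$
|y_m-y_m^*|\le10^{-5T}\qquad(0\le m<n)
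$$
has probability at least $e^{-cT^2}$.

Given $y_0,\dots,y_{n-1}$, the rest of $\tilde v$ is uniform in a ball of radius at most $\sqrt s$ and dimension at least $s/2$. So $|y_m|$ has conditional mean at most $\sqrt2$ for $m\ge n$. The sum $\sum_{m\ge n}\beta_m|y_m|4^{-m}$ is empty unless $n=10T$, and so its conditional mean is at most $12\cdot10^{-6T}$. With conditional probability at least $1/2$ it does not exceed $24\cdot10^{-6T}$.

When both events occur, on $[0,1/4]$ we have
$$
|\Psi-\Lambda|\le9\cdot10^{-5T}+24\cdot10^{-6T}\le\tfrac12\,800^{-T}.
$$
For small $\e$ the signs of $\Delta(\sqrt{x_j})$ then alternate. Thus $\Delta$ has at least $T$ isolated zeros in $(0,\sqrt{x_T})$, and for small $\e$ the corresponding limit cycles lie in $D_{1/2}$.\done

\end{document}
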